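\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\last}{\mathsf{last}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\overline{S}}

\title{Model-checking Non-mixing Epistemic Fixpoints\\ by Iteration on Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Non-mixing Epistemic Fixpoints on Regular Languages}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bozianu, Dima and Enea that model
checking is decidable for the $\mu$-calculus of non-mixing epistemic fixpoints
with synchronous perfect recall. The decision procedure is ordinary fixpoint
iteration, carried out on regular languages of histories. It halts because the
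approximants of each fixpoint lie in a finite Boolean algebra. Finiteness follows
from two independent identities, one expressing perfect recall and the other the
nesting of observations. The proof never transforms the system and uses only
elementary facts about finite automata on words.
\end{abstract}

\section{Introduction}

The $\mu$-calculus of knowledge combines fixpoints and nexttime operators with
modalities $K_a$ and $P_a$, which describe what an agent $a$ knows and what it
considers possible \cite{SG02}. When agents have synchronous perfect recall, its
formulas speak about the histories of a system, so even a finite system gives an
infinite model. The calculus defines common knowledge, and for this reason its
model-checking problem is undecidable \cite{MS99}.

Several restrictions restore decidability. Van der Meyden and Shilov \cite{MS99}
treat linear time without common knowledge, and Alur, \v{C}ern\'y and Chaudhuri
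\cite{ACC07} treat fragments of a $\mu$-calculus on trees with path equivalences.
For games and strategy logics, a common restriction is that the agents be ordered
by how much they observe \cite{PR79,MM18}. Bozianu, Dima and Enea
\cite{BDE12,BDE13} impose such an order locally: two agents must have comparable
observations only if their modalities occur in the same non-closed part of the
formula. They call these formulas \emph{non-mixing} and prove that model checking
them is decidable.

Their argument is the closest earlier work, and we know of no other proof of the
full statement. It introduces a second, state-based semantics and compares it with
the tree semantics through a Finite Model Theorem. The two semantics are made to
agree on knowledge by subset constructions, which must be shown not to spoil one
another. Different subformulas then call for different refinements of the system,
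and these are reconciled by a family of ``in-splitting'' maps built along the
syntactic tree.

The purpose of this paper is to prove the same theorem without these
constructions. We keep the tree semantics, represent sets of histories by finite
automata, and compute fixpoints by successive approximation. Correctness is then
immediate, and only termination needs an argument. The argument separates
knowledge from time. First, finitely many sets generate only finitely many others
under Boolean operations and the modalities of agents with nested observations.
This has nothing to do with transitions. Second, by perfect recall, a step in time
can be pushed through these operations down to the generators, where it produces
only the finitely many quotients of some regular languages. This has nothing to do
with nesting. The resulting finite algebra is never computed, so the algebras of
different fixpoints need not be reconciled.

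The tools are classical. That fixpoint iteration halts inside a finite algebra of
regions is the principle of Henzinger, Majumdar and Raskin
\cite[Theorem~1B]{HMR05}, which we apply to one fixpoint at a time. Regular
languages serve as regions in \cite{BBS06} and present epistemic models in
\cite{AMP14}. Lemma~\ref{lem:nested} below iterates the usual argument that
finitely generated monadic algebras are finite \cite{Hal56,Bas58}; see
\cite{Sha22} for general results of this kind. Lemma~\ref{lem:recall} is a
computation in the style of Brzozowski's derivatives \cite{Brz64}. Our
contribution is the observation that these two facts are all the theorem needs.
Everything we use, beyond textbook facts on automata and monotone maps, is proved
here.

Sections~\ref{sec:prelim} and~\ref{sec:logic} recall the systems and the logic.
Section~\ref{sec:eval} describes the procedure, and Section~\ref{sec:main} proves
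that it halts on non-mixing formulas. The last section compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

A \textbf{multi-agent system} (MAS) $M=(Q,Ag,\delta,q_0,\Pi,(\Pi_a)_{a\in Ag},\pi)$
has finite sets $Q$, $Ag$ and $\Pi$ of states, agents and atomic propositions,
transitions $\delta\subseteq Q\times Q$, an initial state $q_0$, and a labelling
$\pi:Q\to 2^\Pi$. Agent $a$ observes the propositions in $\Pi_a\subseteq\Pi$.

A \emph{history} is a word $x=q_1\ldots q_m\in Q^*$, $m\geq 0$, such that
$(q_{i-1},q_i)\in\delta$ for $1\leq i\leq m$. We put $\last(x)=q_m$, so that
$\last(\varepsilon)=q_0$. The set $H$ of histories is prefix-closed, and it is the
set of nodes of the unfolding $t_M$ of $M$.

For states, $q\sim_a r$ means $\pi(q)\cap\Pi_a=\pi(r)\cap\Pi_a$. We extend this
equivalence to \emph{all} of $Q^*$: two words are related when they have the same
length and are related letter by letter. On $H$ this is indistinguishability under
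synchronous perfect recall. Note that $\Pi_a\subseteq\Pi_b$ implies
${\sim_b}\subseteq{\sim_a}$.

\medskip\noindent
{\bf Languages:}
The \emph{quotient} of $L\subseteq Q^*$ by a word $u$ and the \emph{saturation}
of $L$ for an agent $a$ are
\[
L/u=\{w\in Q^*\mid wu\in L\},\qquad
[L]_a=\{w\in Q^*\mid w\sim_a v\text{ for some }v\in L\}.
\]
Both operations preserve regularity, effectively. An automaton for $L/u$ is
obtained from one for $L$ by changing the accepting states; in particular,
\emph{a regular language has finitely many quotients}. An automaton for $[L]_a$ is
obtained by allowing each transition labelled $q$ to read any $r\sim_a q$.

By a \emph{Boolean algebra} we mean a family of subsets of $Q^*$ that contains
$\emptyset$ and is closed under union and under complement in $Q^*$. The Boolean
algebra generated by finitely many sets is finite.

\medskip\noindent
{\bf Fixpoints:}
Let $f:2^H\to 2^H$ be monotone, and put $T_0=\emptyset$ and $T_{j+1}=f(T_j)$.
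These \emph{approximants} increase and are contained in the least fixpoint of $f$.
Hence, if they take finitely many values, then $T_{j+1}=T_j$ for some $j$, and any
such $T_j$ is the least fixpoint. The dual statement holds for the greatest
fixpoint, with $T_0=H$.

\section{The $\mu$-calculus of Knowledge}\label{sec:logic}

{\bf Syntax:}
With $p\in\Pi$, $a\in Ag$ and variables $Z_1,\ldots,Z_n$, the formulas are
\[
\phi::= p\mid\neg p\mid Z_i\mid\phi\wedge\phi\mid\phi\vee\phi\mid AX\phi\mid
EX\phi\mid K_a\phi\mid P_a\phi\mid\mu Z_i.\phi\mid\nu Z_i.\phi .
\]
A formula is \emph{closed} if it has no free variable. Every formula counts as one
of its own subformulas.

\medskip\noindent
{\bf The tree semantics}
assigns a set $\|\phi\|(\bS)\subseteq H$ to a formula $\phi$ and a tuple
$\bS=(S_1,\ldots,S_n)$ of subsets of $H$. The literal $p$ denotes
$\{x\in H\mid p\in\pi(\last(x))\}$, and $\neg p$ denotes the rest of $H$. The
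variable $Z_i$ denotes $S_i$, and $\wedge,\vee$ are intersection and union. The
modalities act on sets $S\subseteq H$ by
\begin{align*}
EX(S)&=\{x\in H\mid xq\in S\text{ for some }q\in Q\}, &
AX(S)&=H\setminus EX(H\setminus S),\\
P_a(S)&=\{x\in H\mid x\sim_a y\text{ for some }y\in S\}, &
K_a(S)&=H\setminus P_a(H\setminus S).
\end{align*}
Finally, $\mu Z_i.\chi$ and $\nu Z_i.\chi$ denote the least and greatest fixpoints
of the monotone map $T\mapsto\|\chi\|(\bS[i:=T])$, where $\bS[i:=T]$ is $\bS$ with
$S_i$ replaced by $T$.

For closed $\phi$ the value does not depend on $\bS$, and we write it $\|\phi\|$.
The \textbf{model-checking problem} asks, given $M$ and a closed $\phi$, whether
$t_M\models\phi$, that is, whether $\varepsilon\in\|\phi\|$.

\section{Evaluating Formulas on Regular Languages}\label{sec:eval}

The system $M$ is itself an automaton over the alphabet $Q$: it starts in $q_0$
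and, when $(q,r)\in\delta$, moves from $q$ to $r$ on the letter $r$. Suitable
choices of accepting states give automata for $H$, $\|p\|$ and $\|\neg p\|$.
Moreover, since $H$ is prefix-closed, for $S\subseteq H$ we have
\begin{equation}\label{eq:modal}
EX(S)=\bigcup_{q\in Q}S/q,\qquad\qquad P_a(S)=H\cap[S]_a .
\end{equation}
So each of the four modalities is computable on regular subsets of $H$.

The procedure $\Eval(\psi,\bS)$ takes a formula and a tuple of regular subsets of
$H$, given by automata, and works as follows.
\begin{itemize}
\item If $\psi$ is a literal or a variable, return its value.
\item If the main operator of $\psi$ is $\wedge$, $\vee$ or a modality, evaluate
the immediate subformulas and apply that operator to the results.
\item If $\psi=\mu Z_i.\chi$, put $T_0=\emptyset$ and compute
$T_{j+1}=\Eval(\chi,\bS[i:=T_j])$ until the languages $T_{j+1}$ and $T_j$ are
equal. Return $T_j$. If $\psi=\nu Z_i.\chi$, do the same with $T_0=H$.
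\end{itemize}
Equality of regular languages is decidable, so each single step is effective. What
has to be shown is that the loops end.

\section{Decidability of Model Checking for Non-mixing Epistemic Fixpoints}
\label{sec:main}

A set $A$ of agents is a \textbf{chain} if $\Pi_a\subseteq\Pi_b$ or
$\Pi_b\subseteq\Pi_a$ for all $a,b\in A$. To each formula $\psi$ we attach a set of
agents $A(\psi)$. It is empty if $\psi$ is closed or is a variable. Otherwise it
is the union of the sets $A(\theta)$ over the immediate subformulas $\theta$ of
$\psi$, together with $a$ if $\psi$ is $K_a\theta$ or $P_a\theta$. Thus $A(\psi)$
collects the agents whose modalities can be reached from the root of $\psi$
through non-closed subformulas only. This is the set called $AgNCl$ in
\cite{BDE12,BDE13}.

\begin{definition}[\cite{BDE12}]
A formula is \textbf{non-mixing} (for $M$) if $A(\psi)$ is a chain for each of its
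subformulas $\psi$.
\end{definition}

Subformulas of non-mixing formulas are non-mixing. The agents of the whole formula
need not form a chain, and there is no restriction on the nesting or alternation
of fixpoints.

\begin{theorem}[\cite{BDE12,BDE13}]\label{thm:main}
Given a MAS $M$ and a closed non-mixing formula $\phi$, one can decide whether
$t_M\models\phi$. In fact $\|\phi\|$ is a regular language, and $\Eval$ computes
an automaton for it.
\end{theorem}

The proof rests on two lemmas. For a family $\cG$ of languages and a set $A$ of
agents, let $\langle\cG\rangle_A$ be the least Boolean algebra that contains $\cG$
and is closed under $[\,\cdot\,]_a$ for all $a\in A$. The first lemma uses only
the nesting of the equivalence relations.

\begin{lemma}\label{lem:nested}
If $\cG$ is finite and $A$ is a chain, then $\langle\cG\rangle_A$ is finite.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being clear. Choose $a\in A$
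with $\Pi_a$ least. By induction $\cB=\langle\cG\rangle_{A\setminus\{a\}}$ is
finite. So is the Boolean algebra $\cB'$ generated by $\cB$ and the sets $[X]_a$
with $X\in\cB$. It suffices to show that $\cB'$ is closed under $[\,\cdot\,]_b$
for every $b\in A$.

By disjunctive normal form, each member of $\cB'$ is a finite union of sets
$X\cap Y$, where $X\in\cB$ and $Y$ is a Boolean combination of the new generators.
Such a $Y$ is a union of $\sim_a$-classes, hence of $\sim_b$-classes. Therefore
\begin{equation}\label{eq:nested}
[X\cap Y]_b=[X]_b\cap Y .
\end{equation}
The set $[X]_b$ lies in $\cB$ if $b\neq a$, and is a new generator if $b=a$. So
$[X\cap Y]_b\in\cB'$, and we conclude because saturation distributes over unions.
\qed
\end{proof}

The second lemma uses only synchronous perfect recall, and holds for every set $A$
of agents.

\begin{lemma}\label{lem:recall}
If $\cG$ is closed under quotients by letters, then so is $\langle\cG\rangle_A$.
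\end{lemma}

\begin{proof}
The words equivalent to $wq$ for $a$ are the words $vr$ with $v\sim_a w$ and
$r\sim_a q$. Hence, for every language $L$,
\begin{equation}\label{eq:recall}
[L]_a/q=\bigcup_{r\sim_a q}[L/r]_a .
\end{equation}
Let $\cD$ consist of those $L\in\langle\cG\rangle_A$ for which
$L/q\in\langle\cG\rangle_A$ for all $q\in Q$. Then $\cD$ contains $\cG$. It is a
Boolean algebra, because quotients commute with Boolean operations. By
\eqref{eq:recall} it is closed under $[\,\cdot\,]_a$ for $a\in A$. So
$\cD=\langle\cG\rangle_A$.
\qed
\end{proof}

Let $\Cl_A(\cF)$ be the least Boolean algebra that contains $\cF$ and is closed
both under quotients by letters and under $[\,\cdot\,]_a$ for all $a\in A$.

\begin{proposition}\label{prop:finite}
If $\cF$ is a finite family of regular languages and $A$ is a chain, then
$\Cl_A(\cF)$ is finite.
\end{proposition}

\begin{proof}
The family $\cG=\{L/u\mid L\in\cF,\ u\in Q^*\}$ is finite and contains $\cF$. It
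is closed under quotients, since $(L/u)/q=L/(qu)$. So
$\Cl_A(\cF)\subseteq\langle\cG\rangle_A$ by Lemma~\ref{lem:recall}, and
$\langle\cG\rangle_A$ is finite by Lemma~\ref{lem:nested}.
\qed
\end{proof}

It remains to see that the approximants of each fixpoint stay in one such algebra.
The values of closed subformulas are simply taken as generators, which is why the
agents occurring inside them do not matter.

\begin{proof}[of Theorem~\ref{thm:main}]
For a formula $\psi$ and a tuple $\bS$, put
\[
\cC(\psi,\bS)=\Cl_{A(\psi)}\big(\{H,S_1,\ldots,S_n\}\cup
\{\|\theta\|\mid\theta\text{ is a closed subformula of }\psi\}\big).
\]
If $\psi$ is not closed and $\theta$ is an immediate subformula of $\psi$, then
$A(\theta)\subseteq A(\psi)$, and so
\begin{equation}\label{eq:mono}
\cC(\theta,\bS)\subseteq\cC(\psi,\bS).
\end{equation}
We prove by induction on the size of a non-mixing formula $\psi$ that, for every
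tuple $\bS$ of regular subsets of $H$,
\begin{enumerate}
\item[(i)] $\Eval(\psi,\bS)$ halts and returns an automaton for $\|\psi\|(\bS)$;
\item[(ii)] $\|\psi\|(\bS)\in\cC(\psi,\bS)$.
\end{enumerate}
If $\psi$ is closed or is a variable, its value is one of the generators, so (ii)
needs no proof. For literals and variables (i) is clear as well.

Suppose that the main operator of $\psi$ is $\wedge$, $\vee$ or a modality. Then
(i) follows directly from the induction hypothesis. For (ii), let $\psi$ be
non-closed. The values of its immediate subformulas lie in $\cC(\psi,\bS)$, by the
induction hypothesis and \eqref{eq:mono}. By \eqref{eq:modal}, the value of $\psi$
is obtained from these and $H$ by Boolean operations, quotients and, if $\psi$
begins with $K_a$ or $P_a$, saturation for $a\in A(\psi)$. So it lies in
$\cC(\psi,\bS)$ too.

Suppose now that $\psi$ is $\mu Z_i.\chi$ or $\nu Z_i.\chi$, and put
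$\cC=\cC(\chi,\bS)$. The closed subformulas of $\chi$ have regular values by the
induction hypothesis (i), and $A(\chi)$ is a chain. So $\cC$ is finite by
Proposition~\ref{prop:finite}. The first approximant $T_0\in\{\emptyset,H\}$ is a
regular subset of $H$ belonging to $\cC$. If the same holds for $T_j$, then by the
induction hypothesis the next call halts and returns the regular set
\[
T_{j+1}=\|\chi\|(\bS[i:=T_j])\ \in\ \cC(\chi,\bS[i:=T_j])\ \subseteq\ \cC .
\]
The inclusion holds because every generator of the algebra on its left belongs to
$\cC$. Thus all approximants lie in the finite family $\cC$, and the loop stops at
a set $T_j$ which is the required fixpoint. This proves (i). For non-closed
$\psi$, (ii) follows from $T_j\in\cC$ and \eqref{eq:mono}.

To decide whether $t_M\models\phi$, run $\Eval(\phi,(\emptyset,\ldots,\emptyset))$
and test whether the resulting automaton accepts $\varepsilon$.
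\qed
\end{proof}

\section{Conclusions and comments}

We have shown that plain fixpoint iteration on regular languages decides the
model-checking problem for all non-mixing formulas. Perfect recall enters the
termination argument only through \eqref{eq:recall}, and the comparability of
observations only through \eqref{eq:nested}. The proof applies unchanged when
observations are arbitrary equivalence relations on $Q$, with chains defined by
refinement.

The subset construction of \cite{BDE12} can still be recognised in
Lemma~\ref{lem:nested}. Two words lie in the same atom of $\cB'$ exactly when they
lie in the same atom of $\cB$ and their $\sim_a$-classes meet the same atoms of
$\cB$. This is the analogue of a pair made of a state and an information set, and
we add the agents in the same order as \cite{BDE12}, from the best informed to the
least informed. Here, however, these pairs serve only to show that a family is
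finite. No transitions are defined on them and no formula is interpreted over
them. The proof that one subset construction preserves the effect of the previous
ones is replaced by \eqref{eq:nested}. The Finite Model Theorem and the
in-splittings need no replacement, since every set in our proof is a language over
the one alphabet $Q$.

The gain is in the proof and not in the worst-case complexity. The size of the
algebra may grow exponentially with each agent of a chain, and the problem is
known to be non-elementary \cite{MS99,BDE12}.

\end{document}
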